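\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\HH{H\!H}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Lie{\mathrm{Lie}}
\def\Sym{\mathrm{Sym}}
\def\chr{\mathrm{char}}
\def\hgt{\mathrm{ht}}
\def\ll{\ell\!\ell}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\fa{\mathfrak{a}}
\def\gl{\mathfrak{gl}}
\def\pgl{\mathfrak{pgl}}
\def\fsl{\mathfrak{sl}}

\title[The Lie algebras arising as $\HH^1(A)$]{On the Lie algebras arising as
$\HH^1(A)$ for algebras with few parallel arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

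\begin{abstract}
Linckelmann and Rubio y Degrassi proved that $\HH^1(A)$ is solvable when the
$\Ext$-quiver of a split finite-dimensional algebra $A$ is a simple directed
graph. Our first main result determines, for every field and every bound on the
Loewy length, exactly which Lie algebras arise in this way. It also shows that
symmetric algebras of Loewy length at most $n+1$ yield the same Lie algebras as
arbitrary algebras of Loewy length at most $n$, for $n\geq 2$. The second main
result determines the Lie algebras arising from quivers without loops and with
at most $m$ parallel arrows, for every $m$. Again all of them arise from
symmetric algebras.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field with prime field $k_0$. Lie algebras are
finite-dimensional. If $\chr(k)=p>0$, then Lie algebras and their subalgebras,
ideals and homomorphisms are understood to be restricted. A quiver is
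\emph{simple} if it has no loops and no parallel arrows, where parallel means
having the same source and the same target.

Our first result characterises the Lie algebras $\HH^1(A)$ of algebras with a
simple quiver. A \emph{split decomposition of depth $c$} of a Lie algebra $L$
is a vector space decomposition $L=\ft\oplus\fu$ with the following properties.
\begin{enumerate}
\item[(a)] The space $\ft$ is an abelian subalgebra with a basis of elements
$h$ such that $[h,-]$ is diagonalisable on $L$ with eigenvalues in $k_0$, and
such that $h^{[p]}=h$ if $\chr(k)=p>0$.
\item[(b)] There are ideals $\fu=\fu_1\supseteq\fu_2\supseteq\cdots$ of $L$
with $\fu_{c+1}=0$ and $[\fu_i,\fu_j]\subseteq\fu_{i+j}$, and with
$\fu_i^{[p]}\subseteq\fu_{pi}$ if $\chr(k)=p>0$.
\end{enumerate}
In characteristic zero, (b) says that $\fu$ is a nilpotent ideal of class at
most $c$.

\begin{Theorem}\label{thm1}
Let $L$ be a Lie algebra over $k$ and let $n\geq 2$. The following are
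equivalent.
\begin{enumerate}
\item[\rm(i)] $L\cong\HH^1(A)$ for a split finite-dimensional algebra $A$ with
a simple $\Ext$-quiver and Loewy length $\ll(A)\leq n$.
\item[\rm(ii)] $L\cong\HH^1(A)$ for an algebra as in {\rm(i)} whose quiver is
acyclic.
\item[\rm(iii)] $L\cong\HH^1(A)$ for a split symmetric algebra $A$ with a
simple $\Ext$-quiver and $\ll(A)\leq n+1$.
\item[\rm(iv)] $L$ has a split decomposition $\ft\oplus\fu$ of depth $n-2$ in
which, if $n=3$, some element of $\ft$ acts as the identity on $\fu$.
\end{enumerate}
\end{Theorem}

For $A$ as in (i), Linckelmann and Rubio y Degrassi
\cite[Theorems 1.1, 3.1]{LR} showed that the derived subalgebra of $\HH^1(A)$
is nilpotent of class at most $n-2$. Another proof of its nilpotency is in
\cite{RSS}, and further solvability criteria are in \cite{ER, LW, RSS}. Over an
algebraically closed field of characteristic zero, Briggs and Rubio y Degrassi
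\cite[Section 3.1]{BR}, extending a result of Le Meur \cite{LM}, noted that
$\HH^1(A)$ is then a semidirect product of a torus and a nilpotent Lie algebra.
These results give necessary conditions on $L$, and the implication from (i) to
(iv) refines them. The main content of Theorem \ref{thm1} is the converse, with
no loss in the Loewy length. For instance, in characteristic zero every
nilpotent Lie algebra of class $c\geq2$ occurs, and the smallest possible Loewy
length is $c+2$, or $c+3$ for symmetric algebras. The proof is completed in
Section \ref{sym-Section}.

\medskip
The second result allows any number of parallel arrows. By an \emph{algebraic
group} we mean an affine group scheme of finite type over $k$.

\begin{Theorem}\label{thm2}
Let $L$ be a Lie algebra over $k$ and let $m\geq1$. The following are
equivalent.
\begin{enumerate}
\item[\rm(i)] $L\cong\HH^1(A)$ for a split finite-dimensional algebra $A$ whose
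$\Ext$-quiver has no loops and at most $m$ parallel arrows.
\item[\rm(ii)] $L\cong\HH^1(A)$ for an algebra as in {\rm(i)} whose quiver is
acyclic.
\item[\rm(iii)] $L\cong\HH^1(A)$ for a symmetric algebra as in {\rm(i)}.
\item[\rm(iv)] $L\cong\Lie(G)$ for an algebraic group $G$ having a homomorphism
with unipotent kernel to a group $(\GL_{d_1}\times\cdots\times\GL_{d_r})/Z$,
where all $d_i\leq m$ and $Z$ is a central subtorus.
\end{enumerate}
\end{Theorem}

In particular, the Lie algebra of any algebraic group, and hence any restricted
Lie algebra in characteristic $p$, is the first Hochschild cohomology of a
symmetric algebra.

\begin{Corollary}\label{cor}
A simple Lie algebra satisfies the conditions of Theorem \ref{thm2} if and only
if it is isomorphic to a subalgebra of $\pgl_d(k)$ for some $d\leq m$.
\end{Corollary}

For $m=2$ this recovers \cite[Theorem 1.2 (i)]{LR}. It also answers the question
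raised in \cite[Section 4]{LR} of which simple Lie algebras occur for quivers
without loops. Both statements are proved in Section \ref{net-Section}.
Algebraic groups have been realised as automorphism groups of
\emph{nonassociative} algebras by Gordeev and Popov \cite{GP} and by Milne
\cite{Mi2}. Like them, we use Chevalley's description of a group as a
stabiliser in a tensor construction. Section \ref{ex-Section} gives examples
and describes the limits of the two theorems.

\section{On derivations and the quiver}

The Lie algebra $\HH^1(A)$, the quiver, the Loewy length and the property of
being symmetric are Morita invariant. We therefore work with algebras $A=kQ/I$,
where $I$ is admissible. Paths are composed from left to right, and $|q|$ is the
length of a path $q$. We write $J$ for the radical, $E$ for the span of the
vertex idempotents $e_x$, and we set $A_{xy}=e_xAe_y$ and $J^i_{xy}=e_xJ^ie_y$.

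Following \cite[Section 2]{LR}, let $D_i=D_i(A)$ be the space of derivations
which vanish on $E$ and send $J$ into $J^i$. Suppose that $Q$ has no loops. A
derivation vanishing on $E$ preserves each $A_{xy}$, hence lies in $D_1$, and it
lifts to a derivation of $kQ$ preserving $I$. By \cite[Lemma 2.4]{LR}, every
class in $\HH^1(A)$ contains such a derivation. Thus
\[
\HH^1(A)=D_1/[C,-],\qquad\text{where } C=\textstyle\bigoplus_xA_{xx}.
\]
If $Q$ is acyclic, then $C=E$. Any $f\in D_{i+1}$ sends $J^j$ into $J^{i+j}$.
Hence $[D_{i+1},D_{j+1}]\subseteq D_{i+j+1}$, and $f^p\in D_{pi+1}$ in
characteristic $p$.

Let $G_A$ be the algebraic group of automorphisms of $A$ fixing $E$ pointwise.
It preserves $J$, since $J$ is generated by the $A_{xy}$ with $x\neq y$, and
$\Lie(G_A)=D_1$. See \cite{GS, St} for this approach to $\HH^1(A)$, and
\cite{Mi} for standard facts on algebraic groups.

Suppose that $Q$ is simple. For $f\in D_1$ and an arrow $a$, define
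$\lambda_f(a)\in k$ by $f(a)\equiv\lambda_f(a)a$ modulo $J^2$. The derivations
in $[E,-]$ give exactly the coboundaries of the graph $Q$, and
$[C\cap J,-]\subseteq D_2$. So $f\mapsto\lambda_f$ induces a homomorphism
\[
\pi:\HH^1(A)\to H^1(Q;k)
\]
whose kernel is the image of $D_2$. Here $H^1(Q;k)$ is abelian, and its $p$-map
raises the values of a cochain to the $p$-th power. For a closed walk $\gamma$,
let $\lambda_f(\gamma)$ be the sum of the values of $\lambda_f$ along $\gamma$,
with a minus sign for arrows traversed backwards. The \emph{degree}
$\deg(\gamma)\in\mathbb Z$ is the number of forward steps minus the number of
backward steps.

\begin{Proposition}\label{nec1}
In Theorem \ref{thm1}, each of {\rm(i)} and {\rm(iii)} implies {\rm(iv)}.
\end{Proposition}

\begin{proof}
Let $\fu_i$ be the image of $D_{i+1}$ in $L=\HH^1(A)$. In case (i) we have
$D_n=0$. In case (iii), $J^n$ lies in the socle of $A$, which lies in $C$. Since
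there are no loops, we get $D_n=0$ again. Thus $\fu=\fu_1=\ker(\pi)$ satisfies
(b) with $c=n-2$.

Suppose that $\chr(k)=0$. The group $G_A$ is triangular in a basis of paths
adapted to the radical series. Its identity component is therefore the
semidirect product of a split torus and a unipotent group
\cite[Chapter 16]{Mi}. The Lie algebra of the unipotent group lies in $D_2$.
That of the torus is spanned by commuting diagonalisable derivations with
integer eigenvalues. A subset of these gives a basis of a complement $\ft$ of
$\fu$ satisfying (a).

Suppose that $\chr(k)=p>0$. Then $L/\fu$ is a subspace of some $k^b$ stable under
raising coordinates to the $p$-th power. Its reduced echelon basis consists of
toral elements, that is, of fixed points of the $p$-map. Assume that some of
these have been lifted to commuting toral elements of $L$. The lifts act
diagonalisably on $L$ and trivially on $L/\fu$, so their centraliser contains a
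lift $X$ of the next basis element. As $X^{[p]}-X\in\fu$, the element
$X^{[p]^N}$ is a toral lift in this centraliser for large $N$. By induction we
obtain $\ft$.

Now let $n=3$. Since $\fu$ is abelian, it suffices to find $\theta\in D_1$ with
$[\theta,f]=f$ for all $f\in D_2$. In case (i) we have $J^3=0$, so $A$ is graded
by path length, and we let $\theta$ be multiplication by the degree.

In case (iii) we have $J^4=0$. After discarding simple blocks, we may choose a
symmetrising form $\tau$ vanishing on $E$, because changing its values on $E$
does not change it on the socle. Consider a pair of opposite arrows $a:x\to y$
and $a':y\to x$. The spaces $A_{xy}$ and $A_{yx}$ are dual to each other. If
they have dimension at least $2$, then $J^2_{xy}\neq0$, and so
$\tau(J^2_{xy}a')\neq0$. We then change $a$ by an element of $J^2_{xy}$ to make
$\tau(aa')=0$. If they have dimension $1$, then neither arrow lies on a cycle of
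length $3$ on which $\tau$ is nonzero, and we give $a$ degree $2$ and $a'$
degree $1$. Give all other arrows degree $1$. Now $\tau$, viewed on $kQ$, is
concentrated in degree $3$. As $I$ is the largest ideal in its kernel, $A$ is
graded. If $a:x\to y$ is any arrow with $J^2_{xy}\neq0$, then $a$ has degree
$1$. Every nonzero path in $J^2_{xy}$ extends to a cycle of length $3$ on which
$\tau$ is nonzero, and so has degree $2$. Hence multiplication by the degree is
again the required derivation $\theta$.
\end{proof}

\begin{Proposition}\label{nec2}
In Theorem \ref{thm2}, {\rm(i)} implies {\rm(iv)}.
\end{Proposition}

\begin{proof}
The kernel of $G_A\to\prod_{x,y}\GL(J_{xy}/J^2_{xy})$ acts trivially on all
radical layers of $A$, so it is unipotent. Let $N$ be the image of the
conjugation map $C^\times\to G_A$. Both $C^\times$ and the kernel $Z(A)^\times$
of this map are smooth. Hence $N$ is a smooth normal subgroup with Lie algebra
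$[C,-]$, and $G=G_A/N$ has Lie algebra $\HH^1(A)$. The image $Z$ of $N$ in the
above product equals the image of $E^\times$, a central subtorus. The kernel of
the induced map from $G$ to the quotient by $Z$ is a quotient of a unipotent
group, so it is unipotent.
\end{proof}

\section{Simple acyclic quivers with prescribed Lie algebra}

In this section $L=\ft\oplus\fu$ is a split decomposition of depth $c\geq1$,
and $\ft_0$ is the $k_0$-span of a basis of $\ft$ as in (a). We first construct
an algebra with $D_2\cong\fu$, and then cut down the image of $\pi$.

Choose a basis $X_1,\dots,X_d$ of $\fu$ and weights $1\leq w_s\leq c$ such that
$\fu_i$ is spanned by the $X_s$ with $w_s\geq i$, and such that
$[h,X_s]=\alpha_s(h)X_s$ for $h\in\ft$. Extend $\alpha_s$ by zero on $\fu$ to a
character of $L$. Let $U$ be the enveloping algebra of $\fu$, restricted in
characteristic $p$. It has the basis $X^a=X_1^{a_1}\cdots X_d^{a_d}$. Here and
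below, exponents are less than $p$ in characteristic $p$. Let $U_i$ be the span
of the $X^a$ with $\sum a_sw_s\geq i$. By (b), rewriting a product in this basis
never lowers the weight, so $U_iU_j\subseteq U_{i+j}$.

The coproduct of $U$ makes $U^*$ a commutative algebra. Let $\xi_s\in U^*$ be
the coefficient of $X_s$. The monomial $\xi^a$ takes the value $\prod a_s!\neq0$
on $X^a$ and vanishes on the other basis elements, and $\xi_s^p=0$ in
characteristic $p$. Give $\xi_s$ degree $w_s$. Let $R$ be the algebra spanned by
the monomials, and $R_i$ the span of those of degree at most $i$. Then $R_i$ is
the annihilator of $U_{i+1}$; in particular $R_0=k$ and $R_{-1}=0$. For
$\phi\in R$, $u\in U$, $X\in\fu$ and $h\in\ft$, set
\[
(X\phi)(u)=\phi(uX),\qquad (h\phi)(u)=-\phi([h,u]),\qquad
(\partial_s\phi)(u)=\phi(X_su).
\]
The first two formulas define an action of $L$ on $R$ by derivations, with
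$h\xi_s=-\alpha_s(h)\xi_s$. The operators $X$ and $\partial_s$ send $R_i$ into
$R_{i-1}$, and
\begin{equation}\label{comm}
[l,\partial_s]=\alpha_s(l)\partial_s\qquad(l\in L).
\end{equation}
Set $V=R_{c-1}+\sum_sk\xi_s$.

\begin{Lemma}\label{recog}
Let $\delta:V\to R_{c-1}$ be a linear map commuting with all $\partial_s$.
Suppose that $\delta(\phi\psi)=\delta(\phi)\psi+\phi\delta(\psi)$ for all
monomials $\phi,\psi$ whose degrees add up to at most $c-1$. Then exactly one
element of $\fu$ acts on $V$ as $\delta$.
\end{Lemma}

\begin{proof}
Let $\epsilon:R\to k$ be the algebra homomorphism $\phi\mapsto\phi(1)$. Since
$\epsilon(X\xi_s)=\xi_s(X)$, there is a unique $X\in\fu$ such that
$\delta'=\delta-X$ satisfies $\epsilon\delta'(\xi_s)=0$ for all $s$. By the
Leibniz rule, $\epsilon\delta'$ also vanishes on $1$ and on the monomials in
$R_{c-1}$ with at least two factors. Thus $\epsilon\delta'=0$. For $\phi\in V$
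we obtain
\[
(\delta'\phi)(X_{s_1}\cdots X_{s_j})
=\epsilon(\partial_{s_j}\cdots\partial_{s_1}\delta'\phi)
=\epsilon\delta'(\partial_{s_j}\cdots\partial_{s_1}\phi)=0.\qedhere
\]
\end{proof}

Call an algebra \emph{$n$-thin} if $J^n=0$ and $\dim J^{n-1}_{xy}\leq1$ for all
$x,y$. It is then $n'$-thin for all $n'\geq n$.

\begin{Proposition}\label{unip}
There are a $(c+2)$-thin algebra $A_0$ with a connected simple acyclic quiver
and a homomorphism $\rho:L\to D_1(A_0)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $\rho$ maps $\fu$ isomorphically onto $D_2(A_0)$.
\item[\rm(ii)] If $h\in\ft_0$, then $\lambda_{\rho(h)}$ has values in $k_0$.
\item[\rm(iii)] If $c=1$ and $h\in\ft$ acts as the identity on $\fu$, then
$\lambda_{\rho(h)}(\gamma)=\deg(\gamma)$ in $k$ for every closed walk $\gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $\fu=0$, take $A_0=k$. Otherwise, after decreasing $c$, we may assume that
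$\fu_c\neq0$.

\emph{Step 1: an algebra of matrices over $R$.} Let $\Omega$ be the finite set
of sequences $\mu=(\mu_0,\dots,\mu_c)$ in which $\mu_0=1$, $\mu_c=0$, and each
$\mu_i$ is zero or a monomial of degree $i$. Take the following vertices.
\begin{itemize}
\item A vertex $*$ of height $0$.
\item For $1\leq j\leq c+1$ and $\mu\in\Omega$, two vertices $(j,\mu,+)$ and
$(j,\mu,-)$ of height $j$, labelled by $\mu$.
\item For each $s$ with $w_s=c$, a vertex $t_s$ of height $c+1$, labelled by
the sequence $(1,0,\dots,0,\xi_s)$.
\end{itemize}
Write $(y_0,\dots,y_c)$ for the label of $y$, and let $Y$ be the set of vertices
$(c,\mu,-)$. Put $x<y$ whenever $\hgt(x)<\hgt(y)$, except when $x\in Y$ and $y$
is one of the $t_s$. This is a partial order. Set $B_{xx}=k$ and
\[
B_{xy}=ky_i+R_{i-1}\qquad\text{for }x<y,\text{ where }i=\hgt(y)-\hgt(x)-1.
\]
For $x<z<y$ we have $B_{xz}B_{zy}\subseteq R_{i-1}$. Hence
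$B=\bigoplus_{x\leq y}B_{xy}$ is an algebra under matrix multiplication. Letting
$z$ run over the vertices $(\hgt(y)-1,\mu,+)$ shows that $J(B)^2_{xy}=R_{i-1}$.
So the quiver of $B$ has one arrow $x\to y$ if $x<y$ and $y_i\neq0$, and none
otherwise. The entrywise action of $L$ preserves $B$, and $\fu$ acts by elements
of $D_2(B)$.

Let $f\in D_2(B)$, and let $f_{xy}$ be its restriction to $B_{xy}\subseteq R$.
If $i=0$, then $f_{xy}=0$. In general $1\in B_{xy}$ is a product of elements of
such spaces, so $f_{xy}(1)=0$. By the Leibniz rule, $f_{xy}$ is therefore a
restriction of $f_{x'y'}$ whenever $x'\leq x<y\leq y'$. The vertices
$z=(c,\mu,+)$ lie below all vertices of height $c+1$, and their spaces $B_{*z}$
span $R_{c-1}$. Thus the maps $f_{*y}$ with $\hgt(y)=c+1$ agree on $R_{c-1}$.
They define a linear map $\delta:V\to R_{c-1}$ of which every $f_{xy}$ is a
restriction.

Let $\phi,\psi$ be monomials of degrees $i,j$ with $i+j\leq c-1$. Choose
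$x=(i+1,\mu,+)$ with $\mu_i=\phi$ and $y=(i+j+2,\nu,+)$ with $\nu_j=\psi$. Then
$\phi\in B_{*x}$ and $\psi\in B_{xy}$, so $\delta$ satisfies the Leibniz rule
in Lemma \ref{recog}.

\emph{Step 2: commutation with the $\partial_r$.} For each $t=t_s$ and each
$1\leq r\leq d$, adjoin a new vertex $z$ with arrows $a_t:t\to z$ and
$a_y:y\to z$ for $y\in Y$. Impose the relations
\begin{equation}\label{rel}
\phi a_t+\sum_{y\in Y}\psi_ya_y=0\quad\text{whenever }\phi\in B_{*t},\
\psi_y\in B_{*y}\text{ and }\partial_r\phi+\sum_{y\in Y}\psi_y=0\text{ in }R.
\end{equation}
Call the resulting algebra $A_0$. Its quiver is connected, simple and acyclic.
As $*$ is a source and $z$ is a sink, the left sides of \eqref{rel} already
form an ideal. The spaces $B_{*y}$ with $y\in Y$ span $R_{c-1}$, so
$\partial_r\phi+\sum\psi_y$ identifies $(A_0)_{*z}$ with $R_{c-1}$.

Let $l\in L$ act on $B$ as before, on $a_t$ by the scalar $\alpha_r(l)$, and on
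the $a_y$ by zero. By \eqref{comm} this preserves \eqref{rel}. We obtain a
homomorphism $\rho$ satisfying (ii), with $\rho(\fu)\subseteq D_2(A_0)$. For
(iii), give the new vertices height $2$. Then $h$ acts on every arrow $x\to y$
by the scalar $1-\hgt(y)+\hgt(x)$, as required.

Let $f\in D_2(A_0)$. Its restriction to $B$ lies in $D_2(B)$ and yields a map
$\delta$ as in Step 1. The vertices in $Y\cup\{t\}$ are pairwise incomparable.
Hence no other path is parallel to a new arrow, and $f$ kills the new arrows.
Every $\phi\in B_{*t}$ occurs in a relation \eqref{rel}, and applying $f$ to it
gives
\[
\partial_r\delta(\phi)=-\sum_y\delta(\psi_y)=\delta(\partial_r\phi).
\]
The spaces $B_{*t}$ span $V$. Thus Lemma \ref{recog} proves (i).

\emph{Step 3: thinness.} A path of length $j$ in $B$ from $x$ to $y$ has its
value in $R_{\hgt(y)-\hgt(x)-j}$. Hence $B$ is $(c+2)$-thin. A path of length
$j$ from $*$ to a new vertex $z$ has its value in $R_{c+1-j}$ under the above
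identification, because $\partial_r$ lowers degrees. A path from $x\neq*$ to $z$
has length at most $c+1$, and in case of equality it is $a_t$ preceded by the
constant $1\in B_{xt}$. So $A_0$ is $(c+2)$-thin.
\end{proof}

The next lemma uses one-point extensions, whose effect on Hochschild cohomology
was studied by Happel \cite{Ha}. Let $A=kQ/I$ with $Q$ connected, simple and
acyclic. Let $\Sigma$ be a connected subquiver, not necessarily full, in which
no two arrows are composable. Define a right $A$-module $M$ with a basis of
elements $m_x=m_xe_x$ indexed by the vertices of $\Sigma$. An arrow $x\to y$ of
$\Sigma$ sends $m_x$ to $m_y$, and the other arrows act as zero; thus $MJ^2=0$.
Set
\[
A[\Sigma]=\begin{pmatrix}k&M\\0&A\end{pmatrix}.
\]
Its quiver has one new vertex $o$, with one arrow to each source of $\Sigma$.
It is again connected, simple and acyclic. If $A$ is $n$-thin with $n\geq3$,
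then so is $A[\Sigma]$.

\begin{Lemma}\label{cut}
Let $\gamma$ be a closed walk of degree $0$ in $Q$. Finitely many extensions of
the above kind lead to an algebra $A'$ such that restriction identifies
$\HH^1(A')$ with $\{[f]\in\HH^1(A)\mid\lambda_f(\gamma)=0\}$.
\end{Lemma}

\begin{proof}
An element of $D_1(A[\Sigma])$ consists of some $f\in D_1(A)$ and scalars $c_x$
by which it acts on the $m_x$. Since $MJ^2=0$, the only conditions are
$c_y=c_x+\lambda_f(a)$ for the arrows $a:x\to y$ of $\Sigma$. As $\Sigma$ is
connected, $f$ determines the $c_x$ up to a common constant, which corresponds
to a multiple of $[e_o,-]$. Hence $\HH^1(A[\Sigma])$ is identified with the set
of $[f]$ such that $\lambda_f$ is a coboundary on $\Sigma$.

If $\gamma$ is a cycle with distinct vertices whose arrows alternate in
direction, take $\Sigma=\gamma$. We reduce to this case by induction on the
length of $\gamma$, the empty walk being trivial. Whenever $\gamma$ traverses an
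arrow and immediately returns, we cancel these two steps and use induction.

Suppose that $\gamma$ contains a segment $x\to y\leftarrow x'$ with $x\neq x'$.
Taking this segment as $\Sigma$ does not change $\HH^1$. Replacing it in
$\gamma$ by $x\leftarrow o\to x'$ changes neither the length nor the degree of
$\gamma$, nor any $\lambda_f(\gamma)$. Since $\deg(\gamma)=0$, we can assign
integer levels to the positions of $\gamma$, increasing by one along each arrow.
The replacement lowers the level of one position by $2$ and puts a new vertex
there. Apply it to all positions of maximal level, and repeat. Eventually only
two levels remain. After two more rounds all positions carry distinct new
vertices, and we are in the first case.
\end{proof}

For algebras $A,A'$ with connected acyclic quivers, a \emph{wedge} $A\vee A'$
is obtained by identifying one vertex of each quiver and setting all products
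of arrows from different factors equal to zero. Both $D_i$ and $\HH^1$ take
wedges to direct products.

For use in the next section, define an \emph{anchor} of $A$ to be a triple of
distinct vertices $(x_0,x_1,x_2)$ such that $A_{x_0x_1}$ and $A_{x_1x_2}$ are
one-dimensional ideals contained in $J^2$, and $A_{x_0x_2}$ is spanned by an
arrow. An anchor of $A$ remains one in $A\vee A'$ and in $A[\Sigma]$.

\begin{Proposition}\label{real}
Let $n\geq3$ and let $L$ satisfy {\rm(iv)} of Theorem \ref{thm1}, with
$L\neq0$ if $n=3$. Then $L\cong\HH^1(A)$ for an $n$-thin algebra $A$ which has
a connected simple acyclic quiver and an anchor. If $\fu=0$, one can also
arrange that $\dim A_{xy}\leq1$ for all $x,y$.
\end{Proposition}

\begin{proof}
We use three small algebras.
\begin{itemize}
\item $T$ has radical square zero, and its quiver is an acyclic triangle.
\item $P$ has the quiver $x_0\to y\to x_1\to y'\to x_2$ with a further arrow
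$x_0\to x_2$, and the single zero relation $y\to x_1\to y'$. It has the anchor
$(x_0,x_1,x_2)$.
\item $P'$ is the commutative pentagon, given by two parallel paths of lengths
$2$ and $3$ which are set equal.
\end{itemize}
In each of them the spaces between two vertices have dimension at most $1$, so
$D_2=0$. The first two are $3$-thin and the last is $4$-thin.

Let $\chi_1,\dots,\chi_e$ be a basis of $\Hom_{k_0}(\ft_0,k_0)$, extended to
characters of $L$ vanishing on $\fu$. If $n=3$, the equations $\alpha_s(h)=1$
have coefficients in $k_0$, so some nonzero $h\in\ft_0$ acts as the identity on
$\fu$. In that case choose the basis so that $\chi_i(h)=1$ for all $i$.

Take $A_0$ from Proposition \ref{unip} with $c=n-2$. Let $A_1$ be a wedge of
$A_0$, of $e$ copies of $T$, of $P$ and, if $n\geq4$, of $P'$. It is $n$-thin;
let $Q$ be its quiver. Extend $\rho$ by letting $L$ act through $\chi_i$ on each
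arrow of the $i$-th triangle, through $\chi_1$ on each arrow of $P$ (trivially
if $e=0$), and trivially on $P'$. Then $\fu$ maps isomorphically onto
$\ker(\pi)\cong D_2(A_1)$. The boundary of a triangle has degree $1$, so $\ft$
maps isomorphically onto a subspace $F$ of $H^1(Q;k)$. Therefore
$L\cong\pi^{-1}(F)$.

The subspace $F$ is defined over $k_0$. It is thus the annihilator of finitely
many classes in $H_1(Q;\mathbb Z)$, and as $Q$ is connected each of them is
represented by a closed walk $\gamma$. Replace $\gamma$ by a closed walk
representing $\gamma-\deg(\gamma)\gamma_0$, where $\gamma_0$ is the following
walk of degree $1$. If $n\geq4$, it is the boundary of $P'$, on which every
$\lambda_f$ vanishes. If $n=3$, it is the boundary of a triangle; here
$\deg(\gamma)=\lambda_{\rho(h)}(\gamma)=0$ in $k$, by Proposition
\ref{unip} (iii) and the choice of the $\chi_i$. In both cases the values
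$\lambda_f(\gamma)$ are unchanged, and the new walk has degree $0$. Applying
Lemma \ref{cut} to these walks in turn gives $A$. The last assertion holds
because $A_0=k$ when $\fu=0$.
\end{proof}

\section{Symmetric algebras and proof of Theorem \ref{thm1}}\label{sym-Section}

Let $A=kQ/I$, where $Q$ is connected, acyclic and has at least one arrow. Write
$x<y$ if there is a nontrivial path from $x$ to $y$. Call $(x,y)$ a \emph{socle
pair} if $A_{xy}$ contains a nonzero element annihilated by $J$ on both sides.
Then $x<y$, and every nonzero ideal of $A$ meets $A_{xy}$ nontrivially for some
socle pair.

The trivial extension of $A$ is symmetric, but it may have many parallel
arrows, and its grading gives an extra outer derivation. The following variant
avoids both problems.

\begin{Proposition}\label{sym}
Suppose that $A$ has an anchor and that $Q$ has at most $m$ parallel arrows.
Suppose also that $m=1$, or that $\dim A_{xy}=1$ for all socle pairs. Then there
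is a split symmetric algebra $S$ with $\HH^1(S)\cong\HH^1(A)$ whose quiver has
no loops and at most $m$ parallel arrows. If $A$ is $n$-thin with $n\geq3$, then
$\ll(S)\leq n+1$.
\end{Proposition}

\begin{proof}
\emph{Step 1: construction.} For each socle pair choose a basis
$\mathcal B_{xy}$ of $A_{xy}$ consisting of paths, such that those of length at
least $i$ span $J^i_{xy}$. Denote the dual basis by $q^*$, for
$q\in\mathcal B_{xy}$. By the hypotheses, any $g\in D_1(A)$ sends a basis path
$q$ to a linear combination of $q$ and longer basis paths.

We attach to $Q$ a quiver $N_{xy}$ leading from $y$ back to $x$. For each
$q\in\mathcal B_{xy}$ take a new vertex $v_q$, except that $v_q=x$ if $q$ is
longer than all other elements of $\mathcal B_{xy}$. The arrows of $N_{xy}$ are
$b_q:y\to v_q$ for all $q$, one arrow $v_r\to v_q$ whenever $|r|<|q|$, and an
arrow $z\to x$ for each new vertex $z$ not yet having one. Denote the arrow from
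a new vertex $z$ to $x$ by $c_z$. Let $\Gamma$ be the union of $Q$ and all
$N_{xy}$. It has no loops, and no new arrow is parallel to another arrow.

For the anchor $(x_0,x_1,x_2)$, the quivers $N_{x_1x_2}$ and $N_{x_0x_1}$ are
single arrows $b:x_2\to x_1$ and $b':x_1\to x_0$. Let $a$ be the arrow
$x_0\to x_2$. Define a linear form $\tau$ on $k\Gamma$ by
\begin{equation}\label{trace}
\tau(q'\eta)=q^*(q'),\qquad\tau(abb')=1.
\end{equation}
Here $(x,y)$ is a socle pair, $q'$ is any path in $Q$ from $x$ to $y$, and
$\eta$ is any path in $N_{xy}$ from $y$ to $x$ starting with $b_q$. Cyclic
rotations of these cycles receive the same values, and all other paths receive
the value $0$. None of the cycles in \eqref{trace} passes through a vertex
twice. Let $S$ be the quotient of $k\Gamma$ by the largest ideal in
$\ker(\tau)$. It is a split symmetric algebra whose quiver is a subquiver of
$\Gamma$. A path is nonzero in $S$ if and only if it is part of a cycle on which
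$\tau$ is nonzero.

Let $j$ be the largest length in $\mathcal B_{xy}$. If $\tau(q'\eta)\neq0$, then
$|q'|\leq|q|$ and $|\eta|\leq j-|q|+2$. The second bound improves by one if
$\mathcal B_{xy}$ has a unique longest element. If $A$ is $n$-thin, it follows
that $|q'\eta|\leq n$. This proves the bound on $\ll(S)$.

\emph{Step 2: $S_{xy}=A_{xy}$ for $x<y$ in $Q$.} By \eqref{trace}, the ideal $I$
maps to zero in $S$. The resulting map $A\to S$ is injective on $A_{xy}$ for
every socle pair, and hence is injective. If $x<y$, then a path from $x$ to $y$
which is nonzero in $S$ lies in $Q$ or is one of $ab$ and $b'a$. Let $q$ be the
basis path of $A_{x_0x_1}$, and let $r$ be a path from $x_1$ to $x_0$. Both
$\tau(abr)$ and $\tau(qr)$ are $1$ if $r=b'$ and $0$ otherwise. For the first
this follows from $x_0<x_1$, and for the second from $Jq=qJ=0$. Thus $ab=q$ in
$S$. Similarly $b'a\in A_{x_1x_2}$, which proves the claim.

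Every vertex $x$ of $\Gamma$ lies on a cycle on which $\tau$ is nonzero. Since
these cycles have no repeated vertices, $S_{xx}=ke_x\oplus k\sigma_x$, where
$\tau(\sigma_x)=1$ and $\sigma_x$ is annihilated by all arrows. In particular
$\sigma_x$ is central, so the inner derivations in $D_1(S)$ are spanned by the
$[e_x,-]$. Restriction to $A$ therefore defines a homomorphism
$\HH^1(S)\to\HH^1(A)$.

\emph{Step 3: injectivity.} It suffices to show that any $f\in D_1(S)$ vanishing
on $A$ is inner. Write $f(\sigma_x)=\kappa_x\sigma_x$. If $x\neq y$ and
$S_{xy}\neq0$, then $\sigma_x-\sigma_y$ is a commutator. As $\tau\circ f$
vanishes on commutators, $\kappa_x=\kappa_y$. The arrows of $Q$ and the $c_z$
are nonzero in $S$ and connect all vertices. So $\tau\circ f=\kappa\tau$ for a
scalar $\kappa$. By duality, $f$ acts as $\kappa$ on $S_{yx}$ for all $x<y$ in
$Q$. Hence $f(abb')=2\kappa\,abb'$. Applying $\tau$ gives $\kappa=2\kappa$, so
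$\kappa=0$.

Let $z$ be a new vertex of $N_{xy}$. By \eqref{trace}, all paths in $N_{xy}$
from $z$ to $x$ equal $c_z$ in $S$, so $S_{zx}=kc_z$. After subtracting
multiples of the $[e_z,-]$ we may assume that $f(c_z)=0$ for all $z$. Now $f$
vanishes on $S_{z'x}$ whenever $z'$ is $y$ or a new vertex of $N_{xy}$. Consider
an arrow $z'\to z$ of $N_{xy}$ with $z$ new. Every nonzero path from $z$ to $z'$
first runs to $x$, so $S_{zz'}\subseteq c_zS$. By duality, right multiplication
by $c_z$ embeds $S_{z'z}$ into $S_{z'x}$. Thus $f$ vanishes on $S_{z'z}$ too. It
follows that $f$ kills all arrows, so $f=0$.

\emph{Step 4: surjectivity.} Let $g\in D_1(A)$, let $\lambda_{ij}$ be the scalar
by which it acts on $A_{x_ix_j}$, and set
$\kappa=\lambda_{01}+\lambda_{12}-\lambda_{02}$. We define a derivation $f$ of
$k\Gamma$ vanishing on the vertices. On $kQ$ it is a lift of $g$ with
$f(a)=\lambda_{02}a$. For $q\in\mathcal B_{xy}$ write
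\[
\kappa q^*-q^*\circ g=\beta_qq^*+\sum_{|r|<|q|}\beta_{qr}r^*,
\quad\text{and set}\quad
f(b_q)=\beta_qb_q+\sum_{|r|<|q|}\beta_{qr}\,b_r\cdot(v_r\to v_q).
\]
Let $f$ kill the remaining arrows. In the notation of \eqref{trace},
\begin{align*}
\tau f(q'\eta)&=q^*(g(q'))+(\kappa q^*-q^*\circ g)(q')=\kappa\tau(q'\eta),\\
\tau f(abb')&=\lambda_{02}+(\kappa-\lambda_{12})+(\kappa-\lambda_{01})=\kappa.
\end{align*}
The same holds for rotations. On all other paths $\tau f$ vanishes. Indeed, $f$
replaces an arrow of $Q$ by parallel paths in $Q$ and an arrow of $N_{xy}$ by
parallel paths in $N_{xy}$, and it never shortens a path. So
$\tau\circ f=\kappa\tau$. Hence $f$ preserves the largest ideal in $\ker(\tau)$
and induces a derivation of $S$ extending $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Clearly (ii) implies (i). By Proposition \ref{nec1}, it remains to deduce (ii)
and (iii) from (iv). If $L=0$, take $A=k$. If $L\neq0$ and $n\geq3$, apply
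Propositions \ref{real} and \ref{sym}. If $n=2$, then $L=\ft$. The algebra $T$
and the symmetric Nakayama algebra with two vertices and Loewy length $3$ are
monomial with $D_2=0$, so for both $\pi$ is an isomorphism onto
$H^1(Q;k)\cong k$. Take direct products of $\dim L$ copies of them.
\end{proof}

\section{Networks and proof of Theorem \ref{thm2}}\label{net-Section}

A \emph{network} is an acyclic quiver $Q$ with two vertices $\alpha\neq\omega$
such that every vertex lies on a path from $\alpha$ to $\omega$. Set
$W(Q)=e_\alpha kQe_\omega$.

\begin{Lemma}\label{faithful}
For a network $Q$, the action of $D_1(kQ)$ on $W(Q)$ induces an injective
homomorphism $\HH^1(kQ)\to\pgl(W(Q))$.
\end{Lemma}

\begin{proof}
The derivations in $[E,-]$ act as scalars. Suppose that $f\in D_1(kQ)$ acts as
a scalar, and let $q=a_1\cdots a_j$ be a path from $\alpha$ to $\omega$. A path
other than $a_i$ occurring in $f(a_i)$ would contribute to $f(q)$ a path not
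containing $a_i$, and this term could not cancel. So $f$ multiplies each arrow
by a scalar, and these scalars have the same sum along all paths from $\alpha$
to $\omega$. Their sum along a path from $\alpha$ to $x$ then depends only on
$x$. Hence $f\in[E,-]$.
\end{proof}

Let $G$ be as in Theorem \ref{thm2} (iv). Call a finite-dimensional $G$-module
\emph{good} if it can be identified with $W(Q)$, for a network $Q$ with at most
$m$ parallel arrows, in such a way that the image of $\Lie(G)$ in $\gl(W(Q))$
lies in the image of $D_1(kQ)$.

\begin{Lemma}\label{good}
One-dimensional modules are good, direct sums of good modules are good, and
every finite-dimensional $G$-module embeds into a good module.
\end{Lemma}

\begin{proof}
A single arrow shows that one-dimensional modules are good. Joining networks in
series shows that tensor products of good modules are good. By tensoring with
$k$ we may assume that a network has no arrow $\alpha\to\omega$. Joining such
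networks in parallel shows that direct sums of good modules are good. If
$0\to F\to M\to k\to0$ is exact and $F$ is good, then $M$ is good: add one arrow
$\alpha\to\omega$ to the network of $F$, and note that a derivation may take any
value in $F$ on this arrow.

Let $\mathcal S$ be the class of modules which embed into good modules. It is
closed under submodules, direct sums and tensor products. If $\dim M=d$, then
\[
M^*\cong\Lambda^{d-1}M\otimes(\Lambda^dM)^*,
\]
and antisymmetrisation embeds $\Lambda^{d-1}M$ into $M^{\otimes(d-1)}$ in any
characteristic. So $\mathcal S$ is closed under duals, and hence under
quotients.

Next we show that $\mathcal S$ contains the simple modules. Set
$H=(\prod\GL_{d_i})/Z$. By a \emph{word} we mean a tensor product of natural
modules $k^{d_i}$ and their duals on which $Z$ acts trivially. Words are
$H$-modules. They are good $G$-modules, as one sees by joining sets of $d_i$
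parallel arrows in series, since $\prod\gl_{d_i}\to\Lie(H)$ is surjective. The
algebra $k[H]=k[\prod\GL_{d_i}]^Z$ is spanned by matrix coefficients of words.
A unipotent normal subgroup acts trivially on every simple module. So a simple
$G$-module is a module for the image $\bar G$ of $G$ in $H$, and it embeds into
the quotient $k[\bar G]$ of $k[H]$. It is therefore a subquotient of a direct
sum of words, and lies in $\mathcal S$.

It remains to show that $\mathcal S$ is closed under extensions. Let
$0\to M'\to M\to M''\to0$ be exact with $M',M''\in\mathcal S$ and $M''\neq0$.
Let $N\subseteq M\otimes(M'')^*$ be the inverse image of
$k\cdot\mathrm{id}\subseteq M''\otimes(M'')^*$. Then $N$ is an extension of $k$
by $M'\otimes(M'')^*$. Embedding the latter into a good module and forming the
pushout embeds $N$ into a good module. Since $M$ is a quotient of
$N\otimes M''$, it lies in $\mathcal S$.
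\end{proof}

The following is a form of Chevalley's theorem on stabilisers of lines.

\begin{Lemma}\label{chev}
Let $H$ be a closed subgroup scheme of $\GL(W)$ containing the scalars. There
are $N\geq3$ and a nonzero linear form $t$ on $W^{\otimes N}$ such that
$\Lie(H)$ consists of the $X\in\gl(W)$ having $t$ as an eigenvector.
\end{Lemma}

\begin{proof}
Let $d=\dim W$. Under right translation, $k[\End(W)]\cong\Sym(W^{\oplus d})$.
The kernel $\fa$ of $k[\End(W)]\to k[H]$ is a homogeneous ideal stable under
$\Lie(H)$, and $X\in\Lie(H)$ if and only if $(X\phi)(1)=0$ for all $\phi\in\fa$.
Choose $e\geq1$ such that $\fa$ is generated in degrees at most $e$. Multiplying
$\phi\in\fa$ by a power of a diagonal coordinate does not change $(X\phi)(1)$.
Hence $\Lie(H)$ is the stabiliser of the degree $e$ part of $\fa$, and so of
its inverse image $K$ in $M=(W^{\oplus d})^{\otimes e}$.

We have $j=\dim(M/K)\geq1$. An element $X$ stabilises $K$ if and only if the
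form $M^{\otimes j}\to\Lambda^j(M/K)\cong k$ is an eigenvector of $X$. As
$M^{\otimes j}$ is a direct sum of copies of $W^{\otimes ej}$, this form is a
family of forms $t_i$ on $W^{\otimes ej}$. It is an eigenvector if and only if
all nonzero forms among the $t_i$ and the $t_i+t_{i'}$ are eigenvectors. A
tensor product of nonzero vectors is an eigenvector if and only if each factor
is. So we let $t$ be the tensor product of all these nonzero forms, repeating
factors to ensure $N\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{nec2}, it remains to deduce (ii) and (iii) from (iv). By
Lemma \ref{good}, there is a faithful good $G$-module $W=W(Q)$ of dimension
$d\geq3$ with a trivial direct summand. Then $G\times\mathbb G_m$ is a closed
subgroup of $\GL(W)$, with $\mathbb G_m$ acting by scalars. Using Lemma
\ref{faithful}, we have
\[
L\subseteq\HH^1(kQ)\subseteq\pgl(W).
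\]
Let $N$ and $t$ be given by Lemma \ref{chev} for $H=G\times\mathbb G_m$.

Form an oriented tree from a directed path with edges $1,\dots,N$ by attaching,
for $1\leq s<N$, a new directed path with $d-2$ edges starting at the end of
edge $s+1$. The \emph{routes} of the tree are the original path and, for each
$s$, the path with $d$ edges consisting of the edges $s$, $s+1$ and the $s$-th
new path. No route is contained in another, since $N\geq3$ and $d\geq3$.

Replace each edge by a copy of $Q$, running from $\alpha$ to $\omega$. This
gives a connected acyclic quiver $\Gamma$ with at most $m$ parallel arrows.
Because the copies are arranged in a tree, $\HH^1(k\Gamma)$ is the product of
copies of $\HH^1(kQ)$ indexed by the edges. If a route with $j$ edges runs from
$x$ to $y$, then $e_xk\Gamma e_y=W^{\otimes j}$. On this space define the form
$t_{xy}$ to be $t$ for the original path, and the determinant for the other
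routes. Let $I$ be the largest ideal of $k\Gamma$ with $t_{xy}(e_xIe_y)=0$ for
all routes, and set $A=k\Gamma/I$. Since no route is contained in another,
$e_xIe_y=\ker(t_{xy})$ for each route.

Every space $e_ikQe_{i'}$ embeds into $W$ by multiplication with fixed paths on
both sides. Every edge lies on a route carrying the determinant, which is
nondegenerate in each argument. Hence $I$ meets each copy of $kQ$ trivially. It
follows that $I$ is admissible, and that $\HH^1(A)$ is the subalgebra of
$\HH^1(k\Gamma)$ of classes preserving $I$. By the description of $I$, a
derivation in $D_1(k\Gamma)$ preserves $I$ if and only if every $t_{xy}$ is an
eigenvector for it.

Suppose that $X_1,\dots,X_d\in\gl(W)$ act on the factors of $W^{\otimes d}$ and
that the determinant is an eigenvector for their sum. Evaluating on tensors
whose first two factors are equal gives
\[
\det((X_1-X_2)w,w,w_3,\dots,w_d)=0
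\]
for all $w,w_3,\dots,w_d$. Thus $(X_1-X_2)w\in kw$ for all $w$, and $X_1-X_2$ is
a scalar. The same holds for any two factors. Conversely, if all $X_i$ agree
modulo scalars, then the determinant is an eigenvector. The conditions from the
determinants therefore say exactly that all components of a class in
$\HH^1(k\Gamma)$ are the same element of $\pgl(W)$. The condition from $t$ then
says that this element lies in $L$. So $\HH^1(A)\cong L$, proving (ii).

By the maximality of $I$, every socle pair $(x,y)$ of $A$ consists of the ends
of a route, so $\dim A_{xy}=1$. Let $A'$ be given by Proposition \ref{real} for
the zero Lie algebra and $n=4$, with all $\dim A'_{xy}\leq1$. Then $A\vee A'$
satisfies the hypotheses of Proposition \ref{sym}, and
$\HH^1(A\vee A')\cong L$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $L$ satisfies (iv), then the homomorphism $L\to\prod\pgl_{d_i}(k)$ has a
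solvable kernel. If $L$ is simple, one of its components is therefore injective.
Conversely, a simple subalgebra of $\pgl_d(k)$ is the Lie algebra of a closed
subgroup scheme of $\mathrm{PGL}_d$. In characteristic zero this holds for every
perfect subalgebra \cite[Corollary 7.9]{Bo}, and in characteristic $p$ for every
restricted subalgebra \cite[II, \S7, no.~4]{DG}.
\end{proof}

\section{Examples}\label{ex-Section}

\begin{Example}
If $L$ satisfies Theorem \ref{thm1} (iv), then the $j$-th derived subalgebra of
$L$ lies in $\fu_{2^{j-1}}$. So $[L,L]$ has class at most $n-2$, and $L$ has
derived length at most $\lceil\log_2(n-1)\rceil+1$. The Lie algebra of upper
triangular matrices of size $n-1$ satisfies (iv) and attains both bounds. They
are therefore optimal over every field, both for Loewy length $n$ and for
symmetric algebras of Loewy length $n+1$. The case $n=4$, with derived length
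$3$, shows that the logarithm in \cite[Theorem 3.1]{LR} must be read as rounded
up.
\end{Example}

\begin{Example}
Let $\chr(k)=0$ and let $L$ be nilpotent of class $c\geq2$. Then $L=0\oplus L$
is a split decomposition of depth $c$. In any split decomposition $\ft$ is
central, so $\fu$ has class $c$. Hence the least Loewy length of an algebra with
a simple quiver and $\HH^1(A)\cong L$ is $c+2$, and among symmetric algebras it
is $c+3$.
\end{Example}

\begin{Example}
Let $\chr(k)=0$ and let $L=kh\ltimes k^2$, where $h$ acts diagonally with
eigenvalues $1$ and $\mu\neq0$. The derived subalgebra $k^2$ is abelian for all
$\mu$, and it equals $\fu$ in any split decomposition. By Theorem \ref{thm1},
the least Loewy length of an algebra with a simple quiver realising $L$ is $3$
if $\mu=1$, and $4$ for all other rational $\mu$. For irrational $\mu$ there is
no such algebra.
\end{Example}

\begin{Remark}
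For $m\geq2$ we do not determine the least Loewy length in Theorem \ref{thm2}.
It is no longer bounded in terms of a nilpotency class. In characteristic zero,
$L=\fsl_2(k)\ltimes\Sym^N(k^2)$ has an abelian radical and occurs for $m=2$. In
any such realisation with $\ll(A)=n$, lift $\fsl_2(k)$ to $D_1$ by Levi's
theorem. Its weights have absolute value at most $1$ on $J/J^2$, at most $n-1$
on $A$, and hence at most $n$ on $D_1$. Thus $n\geq N$.
\end{Remark}

\begin{Remark}
In characteristic zero, $G_A$ and all derivations preserve $J$ even when $Q$ has
loops (see \cite[Theorem 4.2]{Ho}). The proofs that (i) implies (iv) then apply
unchanged. So in characteristic zero, statement (i) may allow one loop at each
vertex in Theorem \ref{thm1}, and $m$ loops in Theorem \ref{thm2}. This fails in
characteristic $p>2$, where $\HH^1(k[x]/(x^p))$ is the simple Witt algebra. We
make no claim about quivers with loops in positive characteristic.
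\end{Remark}

\end{document}
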